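\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\te}{\theta}
\newcommand{\ep}{\epsilon}
\newcommand{\nq}{{\neq}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}

\title[Spatial Homogenization in the Kinetic Vicsek Model]{A Short Proof of Spatial Homogenization in the Kinetic Vicsek Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gu and He on nonlinear enhanced dissipation and mixing in the kinetic Vicsek model. Both effects follow from the $L^2$ energy inequality and one oscillatory integral with a cosine phase. No linear enhanced dissipation theorem, hypocoercivity functional or vector field method is needed. The argument also enlarges the admissible alignment strength from $\kappa\leq\nu^{5/6+}$ to $\kappa\lesssim\nu^{4/5}$, and covers every noise level $\nu\in(0,1]$.
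\end{abstract}

\maketitle

\section{Introduction}

Populations of moving cells can develop a common direction of motion, although each cell reacts only to its neighbors. A standard description of this behavior is the Vicsek model \cite{Vicsek}, in which agents travel at a prescribed speed, turn toward nearby agents, and are subject to angular noise. In the mean-field limit (see \cite{BCC,GuHe}), the density $f(t,\bx,\te)$ of agents with position $\bx\in\T^2$ and heading $\te\in\T=\mathbb R/2\pi\mathbb Z$ solves
\begin{equation}\label{eq:V}
\begin{cases}
\pa_t f+v(t)\,\bp\cdot\nabla_\bx f+\kappa\,\pa_\te(fL[f])=\nu\,\pa_\te^2f,\qquad \bp(\te)=(\cos\te,\sin\te),\\[1mm]
\displaystyle L[f](t,\bx,\te)=\int_{\T^3}\Phi(\by-\bx)\Psi(\te'-\te)f(t,\by,\te')\,d\by\,d\te',\qquad f|_{t=0}=f_0.
\end{cases}
\end{equation}
Here $v$ is the speed, $\kappa$ and $\nu$ measure alignment and noise, and $\Phi,\Psi$ are smooth influence functions. We work with smooth solutions whose initial datum is a probability density. By the maximum principle and conservation of mass, $f(t)$ is then a probability density for all $t\geq0$.

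For densities independent of $\bx$, the transition between disorder and alignment was analyzed in \cite{FL,DFL}. For inhomogeneous densities, stability near equilibrium was proved for a BGK variant in \cite{MSW} and for a spatially local interaction in \cite{BF}. Gu and He \cite{GuHe} treat large data for \eqref{eq:V}. They split the density into an average and a remainder,
\[
\lan f\ran(t,\te)=\frac1{(2\pi)^2}\int_{\T^2}f(t,\bx,\te)\,d\bx,\qquad f_\nq=f-\lan f\ran .
\]
Their main theorem \cite[Theorem 1.1]{GuHe} shows that $f_\nq$ decays rapidly when the alignment is weak. They then use it to reduce the phase transition to the homogeneous problem. Our goal is a simpler proof of that main theorem.

The decay originates in the passive scalar equation
\begin{equation}\label{eq:PS}
\pa_t\eta+v(t)\,\bp\cdot\nabla_\bx\eta=\nu\,\pa_\te^2\eta,
\end{equation}
which acts on each spatial Fourier mode as a sinusoidal shear flow. It has two relevant properties. The first is \emph{enhanced dissipation}, the decay of $\eta_\nq$ in $L^2$ on the time scale $\nu^{-1/2}$. For shear flows and for models like \eqref{eq:PS}, it has been proved by hypocoercivity \cite{BCZ,AO,CDG}, resolvent bounds \cite{Wei}, subelliptic estimates \cite{ABN}, Malliavin calculus \cite{Vil} and pathwise control \cite{GLM}. The second is \emph{mixing}, the decay of $\eta_\nq$ in $H^{-1}$ at the rate $t^{-1/2}$, uniformly in $\nu$. It has been proved by vector fields \cite{CDG}, by resolvent kernel bounds \cite{AB}, and most simply by Liss and Luan \cite{LL}, who integrate by parts in the Feynman--Kac formula. The proof in \cite{GuHe} obtains the first property by hypocoercivity and the second by vector fields. It then passes to \eqref{eq:V} through a coupled bootstrap for $\lan f\ran$ and $f_\nq$.

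We prove the following form of the theorem. The influence functions enter only through
\[
K:=(2\pi)^{3/2}\|\Phi\|_{L^\infty}\big(\|\Psi\|_{L^\infty}+\|\Psi'\|_{L^\infty}\big).
\]

\begin{theorem}[Spatial Homogenization]\label{thm:main}
Let $\Phi,\Psi,v$ be smooth with $v\geq1/2$, and let $\kappa,\nu\in(0,1]$. Let $f$ be a smooth solution of \eqref{eq:V} with $f_0\geq0$ and $\|f_0\|_{L^1}=1$.

\noindent{\bf a) Enhanced Dissipation:} There are a universal constant $\delta\in(0,1)$ and a threshold $\mathfrak c=\mathfrak c(K,\|f_0\|_{L^2})>0$ such that $\kappa\leq\mathfrak c\,\nu^{4/5}$ implies
\begin{equation}\label{ED}
\|f_\nq(t)\|_{L^2}\leq\sqrt2\,\|f_{0;\nq}\|_{L^2}\,e^{-\delta\nu^{1/2}t},\qquad\forall t\geq0.
\end{equation}
With no smallness condition on $\kappa$, the average satisfies
\begin{equation}\label{avg}
\|\lan f\ran(t)\|_{L^2}^2\leq\max\Big\{\|\lan f_0\ran\|_{L^2}^2,\ 1+\frac{K\kappa}{\nu}\Big\},\qquad\forall t\geq0.
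\end{equation}

\noindent{\bf b) Mixing:} If $\kappa\leq C_\dagger\nu$, then
\begin{equation}\label{mix}
\|f_\nq(t)\|_{\dot H^{-1}}\leq\frac{C_3}{t^{1/2}}\|f_{0;\nq}\|_{H^1},\qquad 0<t\leq\delta^{-1}\nu^{-1/2},
\end{equation}
where $C_3=C_3(K,\delta,C_\dagger,\|\lan f_0\ran\|_{L^2})$. In this part, $\delta$ may be any positive number.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{GuHe}. The hypothesis of part a) there is $\kappa\leq\nu^{5/6+\widetilde\gamma}\leq\mathfrak a$ with $\widetilde\gamma>0$. It gives
\[
\kappa=\kappa^{1/25}\kappa^{24/25}\leq\mathfrak a^{1/25}\nu^{4/5},
\]
so the threshold $\mathfrak a=\mathfrak c^{25}$ works for all $\widetilde\gamma$ at once. Their bound
\[
\|\lan f\ran(t)\|_{L^2}\leq C_2\big(1+\|\lan f_0\ran\|_{L^2}\big)\big(1+\kappa^{1/2}\nu^{-1/2}\big)
\]
follows from \eqref{avg} with $C_2=\max\{1,K^{1/2}\}$. This constant depends only on the influence functions, as it does in their proof and under their convention on constants. Their structural conditions on $\Phi,\Psi$ and their upper bound on $v$ are not needed.
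\end{remark}

We use just one fact about \eqref{eq:PS}. Let $S(t,s)$ be its solution operator from time $s$ to time $t$, and put $\tau=t-s>0$. For smooth $h,\phi$ with $\lan h\ran=0$, we show that
\begin{equation}\label{key}
\begin{split}
|(S(t,s)h,\phi)|\leq{}&\big(1-e^{-3\nu\tau}\big)\|h\|\|\phi\|\\
&+\frac{14\,e^{-3\nu\tau}}{\tau^{1/2}}\Big(\|h\|\|\phi\|+\|\pa_\te h\|\|\phi\|+\|h\|\|\pa_\te\phi\|\Big),
\end{split}
\end{equation}
where the norms and the inner product are those of $L^2(\T^3)$. This is a mixing estimate in which each product contains \emph{at most one derivative}, and in this form it also yields enhanced dissipation. Indeed, by the energy inequality, every interval of length $T$ contains a time at which a $\te$-derivative of $f_\nq$ costs only a factor $(\nu T)^{-1/2}$. We take $h$ and $\phi$ to be the nonlinear remainder $f_\nq$ at two such times, about $T$ apart. The derivative terms in \eqref{key} then have relative size $T^{-1/2}(\nu T)^{-1/2}$, which is small once $T\gg\nu^{-1/2}$. The usual bound by $\|h\|_{H^1}\|\phi\|_{H^1}$ would require $T\gg\nu^{-2/3}$.

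\begin{remark}
The closest earlier work on the linear side is \cite{LL}, and the idea of estimating an oscillatory integral for each Brownian path is found there. For \eqref{eq:PS} the random phase is exactly a cosine, so their analysis of its critical points is unnecessary. Deriving dissipation from mixing and the energy inequality goes back to \cite{CKRZ,CDE,FI}, and mixing uniform in $\nu$ was used for this purpose in \cite{BBP}. From \cite{GuHe} we keep the comparison with \eqref{eq:PS} on intervals of length about $\nu^{-1/2}$ and the use of Nash's inequality. What we add is the two-time argument just described, which reaches the rate $\nu^{1/2}$ directly for \eqref{eq:V}, and the estimates of the average in Steps 1 and 4 below.
\end{remark}

Section \ref{sec:NL} deduces Theorem \ref{thm:main} from \eqref{key}, and Appendix \ref{app} proves \eqref{key}.

\noindent{\bf Notation:} We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\T^3)$ with Lebesgue measure. In Section \ref{sec:NL} and in Theorem \ref{thm:main}, functions of $\te$ are regarded as functions on $\T^3$. Thus $h\mapsto\lan h\ran$ and $h\mapsto h_\nq$ are complementary orthogonal projections that commute with $\pa_\te$.

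\section{Nonlinear Decay and Mixing Estimates}\label{sec:NL}

Write $g=\lan f\ran$, $u=f_\nq$ and $\rho=K\kappa/\nu$. By the definitions of $L$ and $K$,
\begin{equation}\label{L}
\|L[h]\|_{L^\infty}+\|\pa_\te L[h]\|_{L^\infty}\leq K\min\{\|h\|_{L^1},\|h\|\}.
\end{equation}
In particular, $|L[f]|\leq K$ and $|\pa_\te L[f]|\leq K$.

\begin{proof}[Proof of Theorem \ref{thm:main} {\bf a)}]
There are four steps. We bound the average, record two energy inequalities, show that the remainder contracts under a smallness condition, and verify that condition.

\medskip
\noindent{\bf Step \# 1: The bound on the average.}
Since $g\geq0$ has unit mass on $\T^3$, we have $\|g\|^2\leq\max g$ and $\min g\leq1$. This gives the Nash-type inequality
\begin{equation}\label{Nash}
\|g\|^4\leq\max g^2\leq\min g^2+2\int_\T|g\,\pa_\te g|\,d\te\leq1+\|g\|\|\pa_\te g\|.
\end{equation}
Averaging \eqref{eq:V} in $\bx$ gives $\pa_tg+\kappa\pa_\te\lan fL[f]\ran=\nu\pa_\te^2g$. Because $f\geq0$, the flux obeys the pointwise bound $|\lan fL[f]\ran|\leq Kg$. Hence
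\[
\frac12\frac{d}{dt}\|g\|^2\leq-\nu\|\pa_\te g\|^2+K\kappa\|g\|\|\pa_\te g\|.
\]
At any time when the left side is nonnegative, $\|\pa_\te g\|\leq\rho\|g\|$. Then \eqref{Nash} gives $\|g\|^4\leq1+\rho\|g\|^2$, and so $\|g\|^2\leq1+\rho$. Thus $\|g\|^2$ decreases whenever it exceeds $1+\rho$, which proves \eqref{avg}.

\medskip
\noindent{\bf Step \# 2: Energy inequalities for the remainder.}
In this step and the next, let $Y\geq1$ and $t_*>0$ be such that
\begin{equation}\label{Y}
\|g\|^2\leq Y\quad\text{on }[0,t_*],\qquad\text{and set}\quad\mu:=\frac{4K^2\kappa^2Y}{\nu}.
\end{equation}
The function $gL[g]$ does not depend on $\bx$. Therefore $w=u$ solves
\begin{equation}\label{forced}
\pa_tw+v\,\bp\cdot\nabla_\bx w-\nu\pa_\te^2w=-\pa_\te R,\qquad R:=\kappa\big(uL[f]+gL[u]\big)_\nq .
\end{equation}
So does $w(t)=u(t)-S(t,s)u(s)$ for $t\geq s$, with the same $R$. By \eqref{L}, we have $\|R\|\leq K\kappa(1+\|g\|)\|u\|$, so $\|R\|^2\leq\mu\nu\|u\|^2$. For both choices of $w$,
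\[
\frac{d}{dt}\|w\|^2=-2\nu\|\pa_\te w\|^2+2(R,\pa_\te w)\leq-\nu\|\pa_\te w\|^2+\mu\|u\|^2 .
\]
Apply Gr\"onwall's inequality for the first choice, and integrate in time for the second. For $0\leq s\leq t\leq t_*$, we obtain
\begin{align}
\|u(t)\|^2+\nu\int_s^t\|\pa_\te u\|^2\,dr&\leq e^{\mu(t-s)}\|u(s)\|^2,\label{E1}\\
\|u(t)-S(t,s)u(s)\|^2&\leq\mu\int_s^t\|u\|^2\,dr.\label{E2}
\end{align}

\medskip
\noindent{\bf Step \# 3: Contraction.}
Without trying to optimize the constants, set
\[
A=1000,\qquad\ep=\frac{e^{-9A}}8,\qquad\delta=\frac{\ep}{3A},\qquad T=A\nu^{-1/2}.
\]
We claim that \eqref{ED} holds on $[0,t_*]$ provided that
\begin{equation}\label{small}
3\mu T=12AK^2\kappa^2\nu^{-3/2}\,Y\leq\ep^2.
\end{equation}

Let $I=[t_0,t_0+3T]\subset[0,t_*]$ and $N=e^{\ep^2/2}\|u(t_0)\|$. By \eqref{E1}, we have $\|u\|\leq N$ on $I$ and $\nu\int_I\|\pa_\te u\|^2dr\leq N^2$. Hence there are a time $s$ in the first third of $I$ and a time $t$ in the last third such that
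\[
\|\pa_\te u(s)\|\leq(\nu T)^{-1/2}N,\qquad\|\pa_\te u(t)\|\leq(\nu T)^{-1/2}N.
\]
Since $T\leq t-s\leq3T$ and $\nu\leq1$, we have $q:=e^{-3\nu(t-s)}\geq8\ep$. By \eqref{E2} and \eqref{small}, $\|u(t)-S(t,s)u(s)\|\leq\ep N$. Now apply \eqref{key} with $h=u(s)$ and $\phi=u(t)$:
\begin{align*}
\|u(t)\|^2&\leq\ep N^2+\big(S(t,s)u(s),u(t)\big)\\
&\leq\Big[\ep+1-q+14q\Big(\frac1{T^{1/2}}+\frac2{\nu^{1/2}T}\Big)\Big]N^2
\leq\Big[1+\ep-\frac q2\Big]N^2\leq e^{-3\ep}N^2.
\end{align*}
Here we used $14(A^{-1/2}+2A^{-1})<1/2$. Using \eqref{E1} from $t$ to the end of $I$, we find
\[
\|u(t_0+3T)\|^2\leq e^{2\ep^2-3\ep}\|u(t_0)\|^2\leq e^{-2\ep}\|u(t_0)\|^2.
\]
Given any $t\in[0,t_*]$, iterate this bound $j=\lfloor t/(3T)\rfloor$ times and use \eqref{E1} on $[3jT,t]$. The result is
\[
\|u(t)\|^2\leq e^{\ep^2-2\ep j}\|u(0)\|^2\leq e^{\ep^2+2\ep}\,e^{-2\delta\nu^{1/2}t}\|u(0)\|^2.
\]
Since $e^{\ep^2+2\ep}\leq2$, the claim follows.

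\medskip
\noindent{\bf Step \# 4: The threshold.}
Take $Y=4(1+\|f_0\|^2+\rho^{1/2})$. If $\kappa\leq\mathfrak c\,\nu^{4/5}$ with $\mathfrak c\leq1$, then $\kappa^2\nu^{-3/2}\leq\mathfrak c^2\nu^{1/10}$ and $\rho^{1/2}\leq K^{1/2}\nu^{-1/10}$. Hence
\[
\kappa^2\nu^{-3/2}\,Y\leq4\mathfrak c^2\big(1+\|f_0\|^2+K^{1/2}\big),
\]
and \eqref{small} holds for a suitable $\mathfrak c=\mathfrak c(K,\|f_0\|)$. As $\|g\|\leq\|f\|$, it remains to show that $\|f(t)\|^2<Y$ for all $t$.

Otherwise, let $t_*>0$ be the first time at which $\|f\|^2=Y$. Then \eqref{Y} holds, and Step 3 gives $\|u(t_*)\|^2\leq2\|f_0\|^2\leq Y/2$. By orthogonality, $Y/2\leq\|g(t_*)\|^2\leq Y$. At time $t_*$ we also have
\[
0\leq\frac{d}{dt}\|f\|^2=-2\nu\|\pa_\te f\|^2-\kappa\int_{\T^3}f^2\,\pa_\te L[f]\,d\bx\,d\te\leq-2\nu\|\pa_\te g\|^2+K\kappa Y,
\]
so $\|\pa_\te g(t_*)\|^2\leq\rho Y$. Now \eqref{Nash} gives $Y^2/4\leq1+\rho^{1/2}Y$. This is impossible, because our choice of $Y$ gives $Y^2/4\geq Y+\rho^{1/2}Y$ and $Y\geq4$. This proves \eqref{ED}.
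\end{proof}

\begin{remark}
For $\kappa\leq c\,\nu^{5/6}$ with $c=c(K,\|\lan f_0\ran\|)\leq1$ small, Step 4 can be skipped. By Step 1, \eqref{Y} holds for all times with $Y=\|\lan f_0\ran\|^2+1+\rho$. Then $\kappa^2\nu^{-3/2}Y\leq c^2(\|\lan f_0\ran\|^2+1+K)$, which gives \eqref{small}. So the range $\kappa\leq\nu^{5/6+\widetilde\gamma}$, with $\widetilde\gamma$ fixed and $\nu$ small, needs no continuity argument.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main} {\bf b)}]
Here $C$ denotes constants depending only on $K,\delta,C_\dagger$ and $\|\lan f_0\ran\|$. By \eqref{avg}, condition \eqref{Y} holds for all times with $Y=\|\lan f_0\ran\|^2+1+KC_\dagger$, and then $\mu\leq C\nu$. For $0<t\leq\delta^{-1}\nu^{-1/2}$, we have $\nu t\leq\delta^{-1}$ and $\nu t\leq\delta^{-2}t^{-1}$. Hence \eqref{E1} and \eqref{E2} give
\[
\|u(t)-S(t,0)u(0)\|^2\leq\mu t\,e^{\mu t}\|u(0)\|^2\leq Ct^{-1}\|u(0)\|^2.
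\]
Moreover, $1-e^{-3\nu t}\leq(3\nu t)^{1/2}\leq Ct^{-1/2}$. Together with \eqref{key}, these bounds give, for every smooth $\phi$,
\[
|(u(t),\phi)|\leq Ct^{-1/2}\big(\|u(0)\|+\|\pa_\te u(0)\|\big)\big(\|\phi\|+\|\pa_\te\phi\|\big).
\]
Choose $\phi=(-\Delta_{\bx,\te})^{-1}u(t)$. The left side equals $\|u(t)\|_{\dot H^{-1}}^2$, while $\|\phi\|$ and $\|\pa_\te\phi\|$ are at most $\|u(t)\|_{\dot H^{-1}}$. This proves \eqref{mix}.
\end{proof}

\appendix
\section{The Linear Mixing Estimate}\label{app}

This appendix is independent of Section \ref{sec:NL}. Its purpose is the following statement.

\begin{theorem}\label{thm:lin}
Let $\nu>0$, let $v\geq1/2$ be smooth, and let $0\leq s<t$. Then \eqref{key} holds for all $h,\phi\in C^\infty(\T^3)$ with $\lan h\ran=0$.
\end{theorem}

We need a special case of van der Corput's lemma \cite[Chapter VIII]{Stein}, and we include its proof.

\begin{lem}[Cosine Phase]\label{lem:vdC}
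For $\lambda>0$, $\alpha\in\mathbb R$ and $w\in C^1(\T;\mathbb C)$,
\[
\Big|\int_\T e^{i\lambda\cos(\te-\alpha)}w(\te)\,d\te\Big|\leq7\lambda^{-1/2}\big(\|w\|_{L^1(\T)}+\|w'\|_{L^1(\T)}\big).
\]
\end{lem}

\begin{proof}
By translation we may take $\alpha=0$. Put $E=e^{i\lambda\cos\te}$, $a=(1+\lambda\sin^2\te)^{-1}$ and $b=a\sin\te$. Then $E=aE+ibE'$, and
\[
|b|\leq\frac1{2\lambda^{1/2}},\qquad|b'|=a^2\big|(1-\lambda\sin^2\te)\cos\te\big|\leq a,\qquad\int_\T a\,d\te=\frac{2\pi}{(1+\lambda)^{1/2}}.
\]
One integration by parts gives
\[
\Big|\int_\T Ew\,d\te\Big|=\Big|\int_\T E\,(aw-ib'w-ibw')\,d\te\Big|\leq\lambda^{-1/2}\Big(4\pi\|w\|_{L^\infty}+\frac12\|w'\|_{L^1}\Big).
\]
On the circle, $\|w\|_{L^\infty}\leq\frac1{2\pi}\|w\|_{L^1}+\frac12\|w'\|_{L^1}$. The lemma follows since $2\pi+\frac12<7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
We write $S(t,s)$ as an average of isometries and apply Lemma \ref{lem:vdC} to them.

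\medskip
\noindent{\bf Step \# 1: The Feynman--Kac formula.}
Let $B$ be a real Brownian motion with $B_0=0$ and $\mathbb EB_r^2=2\nu r$, and let $\eta=S(\cdot,s)h$. By It\^o's formula and \eqref{eq:PS}, the process
\[
r\longmapsto\eta\Big(t-r,\ \bx-\int_0^rv(t-r')\,\bp(\te+B_{r'})\,dr',\ \te+B_r\Big),\qquad0\leq r\leq\tau,
\]
is a bounded martingale. Identify $\mathbb R^2$ with $\mathbb C$, so that $\bp(\te+B_r)=e^{i\te}e^{iB_r}$. Equating the expectations at $r=0$ and $r=\tau$ gives $S(t,s)h=\mathbb E\,Uh$, where
\[
Uh(\bx,\te):=h\big(\bx-e^{i\te}Z,\ \te+B_\tau\big),\qquad Z:=\int_0^\tau v(t-r)\,e^{iB_r}\,dr.
\]
The random variables $Z$ and $B_\tau$ do not depend on $(\bx,\te)$. For every path, $U$ is therefore an isometry of $L^2(\T^3)$, and
\begin{equation}\label{trivial}
|(Uh,\phi)|\leq M_0:=\|h\|\|\phi\|.
\end{equation}

\medskip
\noindent{\bf Step \# 2: Paths that turn by less than one radian.}
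Let $G$ be the event that $|B_r|<1$ for all $r\leq\tau$. Stop the martingale $e^{\pi^2\nu r/4}\cos(\pi B_r/2)$ when $|B_r|$ first reaches $1$. At time $\tau$, the stopped martingale has mean $1$, vanishes outside $G$, and is at most $e^{3\nu\tau}$. Hence
\[
\mathbb P(G)\geq q:=e^{-3\nu\tau}.
\]
On $G$ we have $|Z|\geq\operatorname{Re}Z\geq\frac12\tau\cos1\geq\tau/4$.

Expand $h=\frac1{2\pi}\sum_{\bk\in\mathbb Z^2}h_\bk(\te)e^{i\bk\cdot\bx}$, and likewise $\phi$. The term $\bk=0$ of $h$ vanishes by assumption. For $\bk\neq0$, we have $-\bk\cdot(e^{i\te}Z)=|\bk||Z|\cos(\te-\alpha_\bk)$ with an angle $\alpha_\bk$ independent of $\te$. By Parseval's identity,
\[
(Uh,\phi)=\sum_{\bk\neq0}\int_\T e^{i|\bk||Z|\cos(\te-\alpha_\bk)}\,h_\bk(\te+B_\tau)\,\overline{\phi_\bk(\te)}\,d\te.
\]
On $G$, apply Lemma \ref{lem:vdC} to each term, with $\lambda=|\bk||Z|\geq\tau/4$ and $w=h_\bk(\cdot+B_\tau)\overline{\phi_\bk}$. The product rule and the Cauchy--Schwarz inequality in $\te$ and $\bk$ give
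\begin{equation}\label{good}
|(Uh,\phi)|\leq M_1:=\frac{14}{\tau^{1/2}}\Big(\|h\|\|\phi\|+\|\pa_\te h\|\|\phi\|+\|h\|\|\pa_\te\phi\|\Big)\qquad\text{on }G.
\end{equation}
Taking expectations and using \eqref{trivial} and \eqref{good}, we conclude that
\[
|(S(t,s)h,\phi)|\leq M_0-\mathbb P(G)\max\{M_0-M_1,0\}\leq(1-q)M_0+qM_1.
\]
This is \eqref{key}.
\end{proof}

\end{document}
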